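\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\matr}[1]{\bm{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\mH}{\matr{H}}
\newcommand{\mA}{\matr{A}}
\newcommand{\vc}{\bm{c}}
\newcommand{\sS}{\set{S}}
\newcommand{\sT}{\set{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cconv}{\mathcal{C}_{\mathrm{conv}}}
\newcommand{\ring}{\mathsf{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Rqc}{\Ftwo^{\langle r\rangle}[x]}
\newcommand{\Rconv}{\Ftwo(\!(y)\!)}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dfree}{d_{\mathrm{free}}}
\newcommand{\wH}{w_{\mathrm{H}}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\defeq}{\triangleq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\perm}{perm}
\newcommand{\minS}{\underset{\substack{\sS\subseteq[I]\\ |\sS|=J+1}}{\operatorname{min}^{*}}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lemma}{Lemma}
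\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Quasi-Cyclic LDPC Codes: \\
       A Short Proof of the Permanent Upper Bound \\
       on the Minimum Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Smarandache and Vontobel bounded the minimum Hamming distance of a
  quasi-cyclic (QC) code, and the free Hamming distance of a convolutional
  code, by sums of permanents of the weight matrix of the code. The hard part
  of their theorem is the case where the codeword given by Cramer's rule is
  zero. We prove the full theorem with one co-factor expansion and one choice
  of a maximal set. The argument is the same for both classes of codes, and it
  needs no ranks, no linear dependence, and no passage from a ring to a field.

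  The codeword that we obtain obeys the bound block by block. The known bounds
  for punctured codes, for type-$1$ codes, and for type-$1$ codes with short
  cycles then follow in a few lines each.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{Q}{uasi-cyclic} (QC) low-density parity-check (LDPC) codes are
the LDPC codes~\cite{Gallager} that arise from a proto-graph~\cite{Thorpe} by
cyclic lifting. Such a code is specified by a $J\times I$ matrix $\mH$ of
polynomials modulo $x^r-1$. Counting the terms in each entry of $\mH$ gives the
weight matrix $\mA$, which is the incidence matrix of the proto-graph.

The cyclic structure limits the minimum Hamming distance, no matter how large
$r$ is. MacKay and Davey~\cite{MacKayDavey} found the limit $(J+1)!$ for the
all-one weight matrix (see also~\cite{Fossorier}). Smarandache and
Vontobel~\cite[Theorem~8]{SV} treated arbitrary weight matrices. They showed
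that, for every set $\sS$ of $J+1$ columns, the number
\begin{align}
  \sum_{i\in\sS}\perm\bigl(\mA_{\sS\setminus i}\bigr)
  \label{eq:sum}
\end{align}
is either zero or an upper bound on the minimum Hamming distance, and that the
same is true for the free Hamming distance of a convolutional code. This
theorem has been applied to standardized codes~\cite{BS13,Butler} and to the
design of quantum codes~\cite{Bhardwaj}. For the all-one weight matrix,
Kasai~\cite{Kasai} recently showed that it is tight for all large $r$.

It is easy to see where~\eqref{eq:sum} comes from. The $J\times J$ minors of
$\mH_{\sS}$ form a codeword, and its weight is at most~\eqref{eq:sum}. However,
all these minors can vanish while~\eqref{eq:sum} is positive, and then some
other codeword has to be found. We know of two earlier treatments of this
difficulty.
\begin{itemize}

\item The proof in~\cite[Appendix~A]{SV} first moves to convolutional codes, so
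  as to work over a field. It distinguishes three cases according to the rank
  of $\mH_{\sS}$ and the value of~\eqref{eq:sum}. In the main case it deletes a
  dependent row and a suitable column, and repeats this while the matrix is
  rank-deficient. A theorem of Tanner~\cite{Tanner} then carries the result
  back to QC codes.

\item Butler and Siegel~\cite{BS10,BS13}, who extend the bound to punctured
  codes, follow a parallel route. In~\cite{BS13} they stay within the ring of
  polynomials modulo $x^r-1$. For this they use the relation between dependent
  rows, determinants, and zero divisors over a finite commutative ring.

\end{itemize}

In this paper we give a proof in which the vanishing of the minors is not a
separate case. We use one positive term of~\eqref{eq:sum} to pair every row
with a column, once and for all. Each set $\sT$ of rows then has its own vector
of minors. If this vector violates check $j$, the nonzero syndrome entry is
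itself an entry of the vector belonging to $\sT\cup\{j\}$. So a maximal set
with a nonzero vector gives a codeword. The pairing also shows that every term
in the weight estimate for this codeword extends to a term of~\eqref{eq:sum}.

The theorem is not new, and several ingredients of the proof are borrowed.
Codewords made of minors come from~\cite{MacKayDavey} and~\cite[Lemma~6]{SV}.
Minors of a subset of the rows, and the comparison of their weights with
sub-sums of~\eqref{eq:sum}, occur in~\cite[Appendix~A]{SV}. The fact that such
minors form a codeword when the bordered determinants vanish is
in~\cite[Lemma~2]{BS10}. Solving a homogeneous system by means of a largest
nonzero minor is classical; over commutative rings it underlies McCoy's
theorem~\cite{McCoy}. An arbitrary largest nonzero minor can, however, give a
codeword that is too heavy (see Example~\ref{ex:minor}). Our contribution is to
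maximize only within the family determined by the pairing, which makes the
linear algebra of the earlier proofs unnecessary.

We proceed as follows. Section~\ref{sec:defs} fixes the notation.
Section~\ref{sec:bounds} proves the two main results of~\cite{SV}; the proof
of the weight matrix bound consists of Lemma~\ref{lem:main} and
Theorem~\ref{th:weight}. Section~\ref{sec:typeI} derives the bounds for
type-$1$ codes, and Section~\ref{sec:concl} concludes. Tanner's inequality is
not used in any of these proofs. Because it is part of the statement
of~\cite[Theorem~8]{SV}, we prove it in the appendix.

\section{Definitions}
\label{sec:defs}

\subsection{Sets, Rings, and Matrices}

We write $[L]\defeq\{0,1,\ldots,L-1\}$ and
$\sS\setminus i\defeq\sS\setminus\{i\}$. Throughout, $\ring$ stands for either
of two commutative rings of characteristic~$2$: the ring
$\Rqc\defeq\Ftwo[x]/\langle x^r-1\rangle$, where $r\geq1$, or the field
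$\Rconv$ of formal Laurent series.

The sub-matrix of $\matr{M}$ with row set $\sT$ and column set $\sS$ is
$\matr{M}_{\sT,\sS}$, shortened to $\matr{M}_{\sS}$ when all rows are kept. The
operator $\min^{*}$ selects the smallest nonzero value in a list, and gives
$\infty$ if there is none.

\subsection{Weights}

The weight $\wt(f)$ of $f\in\ring$ is its number of nonzero coefficients, where
elements of $\Rqc$ are written with exponents in $[r]$. A Laurent series may
have weight $\infty$, and we set $0\cdot\infty\defeq0$. We have $\wt(0)=0$,
$\wt(1)=1$, and
\begin{align}
  \begin{split}
    \wt(f+g)&\leq\wt(f)+\wt(g),\\
    \wt(fg)&\leq\wt(f)\cdot\wt(g).
  \end{split}
  \label{eq:wt}
\end{align}
The weight matrix $\wt(\matr{M})$ is formed entry by entry. A vector $\vc$ over
$\ring$ has Hamming weight $\wH(\vc)\defeq\sum_i\wt(c_i)$.

\subsection{QC Codes and Convolutional Codes}

Fix a polynomial parity-check matrix $\mH=[h_{j,i}]\in\ring^{J\times I}$, with
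rows indexed by $[J]$ and columns by $[I]$. Its codewords are the vectors
$\vc\in\ring^I$ with $\mH\cdot\vc^\tr=\bm{0}^\tr$. Let $d(\mH)$ be the least
Hamming weight of a nonzero codeword.
\begin{itemize}
\item For $\ring=\Rqc$, the codewords form a QC code $\cC$ of length $Ir$, and
  $d(\mH)=\dmin(\cC)$.
\item For $\ring=\Rconv$, they form a convolutional code $\Cconv$, and
  $d(\mH)=\dfree(\Cconv)$.
\end{itemize}
Every statement about $d(\mH)$ below covers both cases. We assume $I\geq J+1$,
since otherwise the bounds of Section~\ref{sec:bounds} equal $\infty$.

\subsection{Determinants and Permanents}

The permanent of a square matrix $\matr{B}=[b_{j,i}]$ is
\begin{align*}
  \perm(\matr{B})\defeq\sum_{\sigma}\prod_j b_{j,\sigma(j)},
\end{align*}
where $\sigma$ runs through the bijections from the rows to the columns. The
empty matrix has permanent $1$. Over $\ring$ signs play no role, so that
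$\perm(\matr{B})=\det(\matr{B})$. In particular, this value does not depend on
the order of the rows and columns, and it is zero if two rows are equal.
Permanents of weight matrices are computed in $\{0,1,2,\ldots,\infty\}$.

\section{Minimum Hamming Distance Upper Bounds}
\label{sec:bounds}

We begin with a family of vectors that always contains a nonzero codeword.
Think of row $j$ as paired with column $j$, and of column $J$ as a spare
column. For a set of rows $\sT\subseteq[J]$, let $\sT^+\defeq\sT\cup\{J\}$, and
define $\vc^{\sT}\in\ring^I$ by
\begin{align*}
  c^{\sT}_i\defeq
  \begin{cases}
    \perm\bigl(\mH_{\sT,\,\sT^+\setminus i}\bigr) & \text{if } i\in\sT^+,\\
    0 & \text{otherwise.}
  \end{cases}
\end{align*}

\begin{lemma}
  \label{lem:main}
  For all $\sT\subseteq[J]$ and $j\in[J]$,
  \begin{align}
    \sum_{i\in[I]}h_{j,i}\,c^{\sT}_i=
    \begin{cases}
      0 & \text{if } j\in\sT,\\
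      c^{\sT\cup\{j\}}_j & \text{if } j\notin\sT.
    \end{cases}
    \label{eq:syndrome}
  \end{align}
  Moreover, $\vc^{\sT}$ is a nonzero codeword for at least one $\sT$.
\end{lemma}

\begin{IEEEproof}
  Append the row $(h_{j,i})_{i\in\sT^+}$ to $\mH_{\sT,\sT^+}$. The left-hand
  side of~\eqref{eq:syndrome} is the determinant of the resulting square
  matrix, expanded along the new row. If $j\in\sT$, two rows are equal and the
  determinant is zero. If $j\notin\sT$, the determinant is
  $c^{\sT\cup\{j\}}_j$, because $(\sT\cup\{j\})^+\setminus j=\sT^+$.

  Since $c^{\emptyset}_J=1$, we can choose $\sT$ maximal subject to
  $\vc^{\sT}\neq\bm{0}$. Then the right-hand side of~\eqref{eq:syndrome} is
  zero for every $j$, and so $\vc^{\sT}$ is a codeword.
\end{IEEEproof}

\mbox{}

The first main result of~\cite{SV}, its Theorem~7, needs only the set
$\sT=[J]$.

\begin{theorem}
  \label{th:poly}
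  Every $\mH\in\ring^{J\times I}$ satisfies
  \begin{align*}
    d(\mH)\leq\minS\sum_{i\in\sS}
      \wt\Bigl(\perm\bigl(\mH_{\sS\setminus i}\bigr)\Bigr).
  \end{align*}
\end{theorem}

\begin{IEEEproof}
  Given $\sS$, renumber the columns so that $\sS=[J+1]$.
  By~\eqref{eq:syndrome}, $\vc^{[J]}$ is a codeword, and its Hamming weight is
  the sum displayed above. If that sum is nonzero, so is the codeword.
\end{IEEEproof}

\mbox{}

We come to the weight matrix bound~\cite[Theorem~8]{SV}, which is the
inequality~\eqref{eq:bound} below with $\mA=\wt(\mH)$. It costs nothing to
allow larger matrices $\mA$ and to bound each block of the codeword separately.

\begin{theorem}
  \label{th:weight}
  Let $\mH\in\ring^{J\times I}$, and let $\mA=[a_{j,i}]$ be a matrix over
  $\{0,1,\ldots,\infty\}$ with $a_{j,i}\geq\wt(h_{j,i})$ for all $j$ and $i$.
  Suppose that $\sS\subseteq[I]$ has size $J+1$ and that
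  $\sum_{i\in\sS}\perm(\mA_{\sS\setminus i})>0$. Then some nonzero codeword
  $\vc$ vanishes outside $\sS$ and satisfies
  \begin{align}
    \wt(c_i)\leq\perm\bigl(\mA_{\sS\setminus i}\bigr)
    \quad\text{for all } i\in\sS.
    \label{eq:block}
  \end{align}
  Consequently,
  \begin{align}
    d(\mH)\leq\minS\sum_{i\in\sS}\perm\bigl(\mA_{\sS\setminus i}\bigr).
    \label{eq:bound}
  \end{align}
\end{theorem}

\begin{IEEEproof}
  One of the permanents $\perm(\mA_{\sS\setminus i})$ contains a positive term.
  After renumbering the columns, we may therefore assume that $\sS=[J+1]$ and
  that $a_{j,j}\geq1$ for all $j\in[J]$. Let $\vc=\vc^{\sT}$ be a nonzero
  codeword from Lemma~\ref{lem:main}. It vanishes outside
  $\sT^+\subseteq\sS$, and for $i\in\sT^+$ we have
  \begin{align*}
    \wt(c_i)
      &\leq\perm\bigl(\mA_{\sT,\,\sT^+\setminus i}\bigr)\\
      &\leq\perm\bigl(\mA_{\sT,\,\sT^+\setminus i}\bigr)
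           \cdot\prod_{j\in[J]\setminus\sT}a_{j,j}\\
      &\leq\perm\bigl(\mA_{\sS\setminus i}\bigr).
  \end{align*}
  The first step uses~\eqref{eq:wt}, and the second uses $a_{j,j}\geq1$. The
  third holds because the middle line is the sum of those terms of
  $\perm(\mA_{\sS\setminus i})$ that assign every row $j\notin\sT$ to column
  $j$. This proves~\eqref{eq:block}, and summing over $i$
  gives~\eqref{eq:bound}.
\end{IEEEproof}

\mbox{}

This completes the proof of the bound for both QC and convolutional codes. The
codeword can be found greedily: start from $\sT=\emptyset$ and, as long as
$\vc^{\sT}$ violates some check $j$, add $j$ to $\sT$. By~\eqref{eq:syndrome}
the vector stays nonzero, and the process ends after at most $J$ steps.

The next example shows the construction in a degenerate case. It also shows why
the minor should be chosen in accordance with the pairing.

\begin{example}
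  \label{ex:minor}
  Let $r\geq8$ be even and let $u\defeq1+x^{r/2}$, so that $u^2=0$ in $\Rqc$.
  Take any $f\in\Rqc$ of weight $w\geq7$, and let
  \begin{align*}
    \mH=\begin{bmatrix}u&f&u\\0&u&0\end{bmatrix},\qquad
    \mA=\begin{bmatrix}2&w&2\\0&2&0\end{bmatrix}.
  \end{align*}
  All $2\times2$ minors of $\mH$ vanish, so Theorem~\ref{th:poly} says nothing,
  whereas~\eqref{eq:bound} gives $\dmin(\cC)\leq4+0+4=8$. The vector
  $\vc^{\emptyset}=(0,0,1)$ violates check $0$, and one greedy step leads to
  the codeword $\vc^{\{0\}}=(u,0,u)$ of weight $4$.

  The entry $f$ is a nonzero minor of the largest possible size, too. Using it
  together with column $0$ gives the codeword $(f,u,0)$, whose weight $w+2$
  exceeds the bound.
\end{example}

The statement of~\cite[Theorem~8]{SV} also compares a QC code with the
convolutional code obtained by unwrapping it. We record this last part for
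completeness.

\begin{corollary}
  \label{cor:chain}
  Let $\cC$ be defined by $\mH(x)\in\Rqc^{J\times I}$, written with exponents
  in $[r]$. Let $\Cconv$ be defined by $\mH(y)$, and let $\mA$ be the common
  weight matrix of $\mH(x)$ and $\mH(y)$. Then
  \begin{align*}
    \dmin(\cC)\leq\dfree(\Cconv)
      \leq\minS\sum_{i\in\sS}\perm\bigl(\mA_{\sS\setminus i}\bigr).
  \end{align*}
\end{corollary}

\begin{IEEEproof}
  The second inequality is~\eqref{eq:bound}. The first is due to
  Tanner~\cite{Tanner} and is proved in the appendix.
\end{IEEEproof}

\mbox{}

Because~\eqref{eq:block} holds block by block, the bound of Butler and
Siegel~\cite{BS10,BS13} for punctured codes requires no further work.

\begin{corollary}
  \label{cor:punctured}
  Let $\cC$ be a QC code with weight matrix $\mA$. Let $\cC'$ result from $\cC$
  by deleting the blocks indexed by $\set{P}\subseteq[I]$, and suppose that
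  $\cC'$ has the same dimension as $\cC$. Then
  \begin{align*}
    \dmin(\cC')\leq\minS\sum_{i\in\sS\setminus\set{P}}
      \perm\bigl(\mA_{\sS\setminus i}\bigr).
  \end{align*}
\end{corollary}

\begin{IEEEproof}
  If the sum belonging to $\sS$ is positive, then Theorem~\ref{th:weight}
  applies to $\sS$. Its codeword remains nonzero after puncturing, as the
  dimension is preserved. Now sum~\eqref{eq:block} over
  $i\in\sS\setminus\set{P}$.
\end{IEEEproof}

\begin{remark}
  \label{rem:rings}
  Characteristic $2$ only saves us from writing signs. Let $\ring$ be any
  commutative ring with $1\neq0$, with a weight that satisfies $\wt(0)=0$,
  $\wt(1)=1$, $\wt(-f)=\wt(f)$, and~\eqref{eq:wt}. For $i\in\sT^+$ put
  $c^{\sT}_i\defeq(-1)^k\det(\mH_{\sT,\sT^+\setminus i})$, where $k$ elements
  of $\sT^+$ are smaller than $i$. Then~\eqref{eq:syndrome} holds up to sign,
  and the proof of Theorem~\ref{th:weight} is unchanged. This covers non-binary
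  QC codes and, more generally, codes over group algebras of abelian groups.
  (For binary codes, the extension to abelian groups is noted
  in~\cite{Bhardwaj}.)
\end{remark}

\section{Type-I QC/Convolutional Codes}
\label{sec:typeI}

The matrix $\mH$ is of type $1$ if all its entries have weight at most $1$. The
bounds of~\cite{SV} for such matrices meet the same problem of vanishing
minors, which is dealt with there by further arguments (see
\cite[Appendices~B and~E]{SV}). Here these are not needed. We start
with~\cite[Corollary~9]{SV}.

\begin{corollary}
  \label{cor:factorial}
  If $\mH$ is of type $1$, then $d(\mH)\leq(J+1)!$.
\end{corollary}

\begin{IEEEproof}
  Apply Theorem~\ref{th:weight} with the all-one matrix $\mA$.
\end{IEEEproof}

\mbox{}

The next result is the distance bound of~\cite[Theorem~26]{SV}. A $4$-cycle or
a $6$-cycle in the Tanner graph yields its hypothesis with $R=2$ or $R=3$,
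respectively~\cite{Fossorier,SV}, so it also
contains~\cite[Theorems~22 and~25]{SV}.

\begin{corollary}
  \label{cor:cycles}
  Let $\mH$ be of type $1$ and let $2\leq R\leq J$. Suppose that $\sigma$ and
  $\tau$ are distinct bijections from a set $\set{R}$ of $R$ rows to a set
  $\set{U}$ of $R$ columns, and that
  $\prod_{j\in\set{R}}h_{j,\sigma(j)}=\prod_{j\in\set{R}}h_{j,\tau(j)}$. Then
  \begin{align*}
    d(\mH)\leq(J+1)!-2\,(J-R+1)!.
  \end{align*}
\end{corollary}

\begin{IEEEproof}
  Renumber the columns so that $\set{U}\subseteq[J+1]$, and take a nonzero
  codeword $\vc^{\sT}$ from Lemma~\ref{lem:main}. Its entries consist of
  $(|\sT|+1)!$ products in total, each of weight at most $1$. If $\sT\neq[J]$,
  its weight is at most $J!$. This suffices, since
  $(J+1)!-J!=J\cdot J!\geq2\,(J-R+1)!$.

  Now let $\sT=[J]$. For each of the $J-R+1$ indices
  $i\in[J+1]\setminus\set{U}$, there are $(J-R)!$ bijections from
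  $[J]\setminus\set{R}$ to $[J+1]\setminus(\set{U}\cup\{i\})$. Combining one of
  them with $\sigma$ and with $\tau$ gives two equal products in $c^{\sT}_i$,
  which cancel. These pairs are disjoint, so they remove $2\,(J-R+1)!$ of the
  $(J+1)!$ products.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}

The permanent bound of Smarandache and Vontobel follows from the
identity~\eqref{eq:syndrome}, which expresses the syndrome of one vector of
minors through the entries of larger ones. A maximal nonzero vector in the
family is therefore a codeword. If the columns are ordered along a positive
term of one of the permanents, every vector in the family obeys the bound. The
same two observations give the bounds for punctured codes and for type-$1$
codes, and they are valid over any commutative ring with a weight as in
Remark~\ref{rem:rings}.

\appendices

\section{Proof of the First Inequality in Corollary~\ref{cor:chain}}

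The argument is standard; the weight estimate in it goes back to Massey,
Costello, and Justesen~\cite{MCJ}.

We may assume that $\dfree(\Cconv)$ is finite. Take a nonzero codeword $\vc(y)$
of that weight, and multiply it by a power of $y$ so that its entries are
polynomials. Write $\vc(y)=(y^r-1)^k\,\bm{v}(y)$ with
$\bm{v}(y)\in\Ftwo[y]^I$ and $k\geq0$ as large as possible. Since $\Rconv$ is a
field, $\mH(y)\cdot\bm{v}(y)^\tr=\bm{0}^\tr$. The reduction $\bar{\bm{v}}$ of
$\bm{v}(x)$ modulo $x^r-1$ is thus a codeword of $\cC$, and it is nonzero by
the choice of $k$.

Write $v_i(y)=\sum_{s\in[r]}y^s\,v_{i,s}(y^r)$ with polynomials $v_{i,s}$. The
coefficient of $x^s$ in $\bar v_i$ is $v_{i,s}(1)$. If it is nonzero, then so
is the polynomial $y^s(y^r-1)^k\,v_{i,s}(y^r)$, which is the part of $c_i(y)$
whose exponents are congruent to $s$ modulo $r$. Hence
$\wt(\bar v_i)\leq\wt(c_i(y))$ for every $i$, and
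$\dmin(\cC)\leq\wH(\bar{\bm{v}})\leq\dfree(\Cconv)$.

\end{document}
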